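\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{fullpage,enumitem,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\nib}[1]{\smallskip\noindent{\bf #1}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\title{The exact structure of typical eye-free graphs\\ and a phase diagram for the fixed size model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $a,b\ge2$ and let the eye $I_{a,b}$ be the join of a clique of size $a$ with an independent set of size $b$. Keevash and Lochet showed that, for constant $p$, the random graph $G_{n,p}$ conditioned to have no induced eye is typically close to an $a$-partite graph or to the complement of a $(b-1)$-partite graph. We prove that it typically has one of these forms exactly, for all $p=p(n)$ between two explicit sharp thresholds, one tending to $0$ and the other to $1$. We also answer their question on the same property for graphs with a given number of edges, by locating all of its thresholds between $\omega(n)$ and $\binom n2-\omega(n)$. In that model there can be an interval of densities in which the typical graph has neither form, and is instead close to a disjoint union of one graph of each form. We determine the pairs $(a,b)$ for which this happens.
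\end{abstract}

\section{Introduction}

It often happens that almost all graphs avoiding a given configuration do so for one simple reason. Erd\H{o}s, Kleitman and Rothschild \cite{EKR} proved that almost all triangle-free graphs are bipartite, and Kolaitis, Pr\"omel and Rothschild \cite{KPR} that almost all $K_{t+1}$-free graphs are $t$-partite. If the number $m$ of edges is also prescribed then this structure appears at a sharp threshold, found by Osthus, Pr\"omel and Taraz \cite{OPT} for $t=2$ and by Balogh, Morris, Samotij and Warnke \cite{BMSW} in general. Engelberg, Samotij and Warnke \cite{ESW} found the order of magnitude of the threshold for every edge-critical forbidden graph.

Now call a graph \emph{$H$-ifree} if it has no induced copy of $H$. The study of typical $H$-ifree graphs was begun by Pr\"omel and Steger \cite{PS}. Alon, Balogh, Bollob\'as and Morris \cite{ABBM} gave a general approximate description, and Balogh and Butterfield \cite{BB} gave an exact one for the graphs $H$ that they call critical. To reach other densities one can consider the model $G_{n,p}[H]$, which is $G_{n,p}$ conditioned to be $H$-ifree. For constant $p$ this is governed by an extremal problem for coloured graphs (see Bollob\'as and Thomason \cite{BT} and Marchant and Thomason \cite{MT}).

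Less is known about the uniformly random $H$-ifree graph on $[n]$ with $m$ edges, which we denote by $G_{n,m}[H]$. B\"ottcher, Taraz and W\"urfl \cite{BTW} studied $H=C_5$ at constant density, and Morris, Samotij and Saxton \cite{MSS} studied $H=C_4$ at low density. At constant density, Perkins and van der Poel \cite{PP} determined the typical structure for the claw, and van der Poel \cite{vdP} did so for all larger stars and for $C_4$.

Our subject is the \emph{eye} $I_{a,b}=K_{a+b}\sm K_b$ with $a,b\ge2$. Call a graph $G$ \emph{canonical} if $\chi(G)=a$ or $\chi(\ov G)=b-1$; such graphs are $I_{a,b}$-ifree. Keevash and Lochet \cite{KL} proved that for constant $p\in(0,1)$, with high probability (whp) $G_{n,p}[I_{a,b}]$ can be made canonical by changing $o(n^2)$ pairs. They asked for the analogue of \cite{BMSW}, namely to determine the $m$ for which $G_{n,m}[I_{a,b}]$ is itself canonical whp. We treat this question in both models.

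\subsection{The typical structure of eye-free graphs}

Write $N=\binom n2$, and let $t_k$ be the maximum number of edges in a $k$-partite graph on $[n]$. For $a\ge2$ and $b\ge1$, the graph $H=I_{a,b}$ has $h=a+b$ vertices and $e_H=\binom a2+ab$ edges. Put $d=(e_H-1)/(h-2)$ and
\[
\mu(p)=\begin{cases}(n/a)^{a-1}p^{\binom{a+1}2-1}&\text{if $a=2$ or $b=1$,}\\[2pt]
\frac{a-1}{b!}(n/a)^{h-2}p^{e_H-1}&\text{otherwise.}\end{cases}
\]
Define $p_{a,b}$ by $\mu(p_{a,b})=(2-1/d)\log n$, and let $m_{a,b}=p_{a,b}t_a$. For example, $p_{2,b}=\sqrt{3\log n/n}$, and $m_{t,1}$ is the threshold of \cite{BMSW,OPT} for $K_{t+1}$. We also set $p_{1,1}=m_{1,1}=0$. Finally, for $b\ge2$ let $p_c\in(0,1)$ be the root of $p^a=(1-p)^{b-1}$.

Our first result removes the error term from the theorem of Keevash and Lochet and finds the range of $p$ in which the conclusion holds.

\begin{thm}\label{binomial}
Fix $a,b\ge2$ and $\eps>0$. Let $p=p(n)\in(0,1)$ and $G\sim G_{n,p}[I_{a,b}]$.
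\begin{enumerate}[label=(\roman*),nolistsep]
\item If $(1+\eps)p_{a,b}\le p\le1-(1+\eps)p_{b-1,1}$ then whp $G$ is canonical. In this range, whp $\chi(G)=a$ if $p\le p_c-\eps$, and whp $\chi(\ov G)=b-1$ if $p\ge p_c+\eps$. If $p=p_c$ then $\PP(\chi(G)=a)$ tends to $1$, $1/2$ or $0$ according as $a>b-1$, $a=b-1$ or $a<b-1$.
\item If $1/n\ll p\le(1-\eps)p_{a,b}$ or $1/n\ll1-p\le(1-\eps)p_{b-1,1}$ then whp $G$ is not canonical.
\end{enumerate}
\end{thm}

\subsection{The fixed size model}

The edge density of $G_{n,p}[I_{a,b}]$ jumps as $p$ passes $p_c$, so the binomial model misses a whole interval of densities. The behaviour in this interval depends on $a$ and $b$. Call $(a,b)$ \emph{exceptional} if
\[
b=2,\qquad\text{or }\ b=3,\ a\le5,\qquad\text{or }\ a=3,\ b\le5,\qquad\text{or }\ a=2,\ b\le54.
\]

\begin{thm}\label{fixed}
For $a,b\ge2$ there are constants $0<\gamma_1\le\gamma_2\le1$ such that for any fixed $\eps>0$ the following hold whp for $G\sim G_{n,m}[I_{a,b}]$.
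\begin{enumerate}[label=(\roman*),nolistsep]
\item If $n\ll m\le(1-\eps)m_{a,b}$ then $G$ is not canonical.
\item If $(1+\eps)m_{a,b}\le m\le(\gamma_1-\eps)N$ then $\chi(G)=a$.
\item If $(\gamma_1+\eps)N\le m\le(\gamma_2-\eps)N$ then $G$ is not canonical.
\item If $(\gamma_2+\eps)N\le m\le N-(1+\eps)m_{b-1,1}$ then $\chi(\ov G)=b-1$.
\item If $n\ll N-m\le(1-\eps)m_{b-1,1}$ then $G$ is not canonical.
\end{enumerate}
We have $\gamma_1<\gamma_2$ if and only if $(a,b)$ is exceptional. For all other pairs, whp $G$ is canonical throughout the range $(1+\eps)m_{a,b}\le m\le N-(1+\eps)m_{b-1,1}$.
\end{thm}

The constants come from an optimisation problem in one variable, which also gives the structure in (iii). From now on we write $A=1-1/a$ and $r=b-1$. For $x,z\ge0$ let
\[\Psi(x,z)=(x+z)\log(x+z)-x\log x-z\log z,\]
and let $\Psi(x,z)=-\infty$ if $x<0$ or $z<0$. For $y\in[0,1]$ and $\gamma\in(0,1)$ define
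\[
\rho(y)=y^2/r,\qquad\sigma(y)=y^2+A(1-y)^2,\qquad\Phi_\gamma(y)=\Psi\big(\gamma-\rho(y),\,\sigma(y)-\gamma\big).
\]
Let $s(\gamma)=\max_y\Phi_\gamma(y)$, and call any $y$ attaining this value a \emph{maximiser} for $\gamma$. Taking $y$ slightly below $\sqrt\gamma$ shows that $s(\gamma)>0$.

\begin{thm}\label{entropy}
Let $a,b\ge2$ and $m\sim\gamma N$ with $\gamma\in(0,1)$. The number of $I_{a,b}$-ifree graphs on $[n]$ with $m$ edges is $\exp(s(\gamma)N+o(n^2))$. Whp there is a maximiser $y$ such that $G_{n,m}[I_{a,b}]$ differs in $o(n^2)$ pairs from the disjoint union of an $a$-partite graph on $n-\lfloor yn\rfloor$ vertices and the complement of a $(b-1)$-partite graph on $\lfloor yn\rfloor$ vertices.
\end{thm}

Let $q_*\in(0,1)$ be the root of $q=(1-q)^r$ and let $\gamma_*=q_*+(1-q_*)/r$. The constants of Theorem \ref{fixed} are
\[
\gamma_1=\max\{\gamma:\text{$0$ is a maximiser for $\gamma$}\},\qquad\gamma_2=\max\{\gamma_1,\gamma_*\}.
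\]
For $\gamma_1<\gamma<\gamma_2$ the maximiser is unique and lies strictly between $0$ and $1$. When $b\ge3$, the number $\gamma_*$ is the critical density found in \cite{PP,vdP} for the star $K_{1,b}$. When $b=2$ we have $\gamma_2=1$, the ranges (iv) and (v) are empty, and no graph with $t_a<m<N$ edges is canonical.

\subsection{Extremal eye-free igraphs}

As in \cite{KL}, an \emph{igraph} $C$ is a colouring of all pairs from a vertex set with red, blue and green. We let $\mc G(C)$ be the set of graphs containing every red pair and no blue pair, and call $C$ \emph{$H$-free} if all of these graphs are $H$-ifree. Let $\rho_C$ be the proportion of pairs that are red and $\sigma_C$ the proportion that are red or green. Keevash and Lochet also asked for the region of attainable colour densities (their coordinates are $R=\sigma_C$ and $B=1-\rho_C$). The answer for eyes is as follows.

\begin{thm}\label{region}
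For $a,b\ge2$, the limit points of $(\rho_C,\sigma_C)$ over $I_{a,b}$-free igraphs $C$ of growing order are exactly the pairs $(\rho,\sigma)$ such that $\rho(y)\le\rho\le\sigma\le\sigma(y)$ for some $y\in[0,1]$.
\end{thm}

The extremal examples are the following igraphs $C(y)$ on $[n]$. Take a set $Y$ of $\lfloor yn\rfloor$ vertices and divide it equitably into $r$ red cliques, with green pairs between them. Divide the other vertices equitably into $a$ blue cliques, again with green pairs between them. Colour all pairs leaving $Y$ blue. As eyes are connected, $C(y)$ is $I_{a,b}$-free, and its densities tend to $(\rho(y),\sigma(y))$.

We collect our tools in Section 2. In Section 3 we prove Theorems \ref{entropy} and \ref{region}, solve the optimisation problem, and find the approximate structure at low densities. In Section 4 we pass from approximate to exact structure and deduce Theorems \ref{binomial} and \ref{fixed}. Section 5 describes what remains open.

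\section{Preliminaries}

Throughout, $H=I_{a,b}$ with $a\ge2$. We assume $b\ge2$, except where we say that $b=1$ is allowed. Let $\mc F$, $\mc B$ and $\mc R$ be the sets of graphs on $[n]$ that are respectively $H$-ifree, $a$-partite, and complements of $r$-partite graphs. A subscript $m$ restricts a set of graphs to those with $m$ edges, and $\PP_p$ is the law of $G_{n,p}$. Logarithms are natural, $n$ is large, and all constants may depend on $a$ and $b$. When we choose small constants \emph{in order}, each is sufficiently small in terms of everything that precedes it.

\subsection{Probabilistic estimates}

We use Chernoff's inequality, together with the elementary bounds
\begin{equation}\label{elem}
\sum_{j\le J}\frac{x^j}{j!}\le\Big(\frac{ex}J\Big)^J\quad(0<J\le x),\qquad\qquad\PP(\Bin(k,p)\ge J)\le\Big(\frac{ekp}J\Big)^J.
\end{equation}
In particular, for $\delta\le K$ the sum of $(Kp)^{e(T)}$ over all graphs $T$ on $[n]$ with at most $\delta pn^2$ edges is at most $(eK/\delta)^{\delta pn^2}$.

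Let $\Omega_p$ be a \emph{$p$-random} subset of a finite set $\Omega$, containing each element independently with probability $p$, and let $\Omega_{(m)}$ be a uniformly random $m$-subset. For any decreasing family $\mc D$, conditioning on $|\Omega_p|$ gives
\begin{equation}\label{mono}
\PP(\Omega_{(m)}\in\mc D)\,\PP(|\Omega_p|\le m)\le\PP(\Omega_p\in\mc D)\le\PP(\Omega_{(m)}\in\mc D)+\PP(|\Omega_p|<m).
\end{equation}
We also need the inequalities of Harris and Janson (see \cite[Section 2.2]{JLR}).

\begin{lemma}\label{janson}
Consider a random set whose elements are included independently, and let $\mc A_i$ be the event that it contains a given set $S_i$. Let $\nu=\sum_i\PP(\mc A_i)$ and $\ov\Delta=\sum\PP(\mc A_i\cap\mc A_j)$, summed over ordered pairs $(i,j)$, possibly equal, with $S_i\cap S_j\ne\emptyset$. Then
\[\prod_i(1-\PP(\mc A_i))\le\PP(\text{no $\mc A_i$ occurs})\le\exp(-\nu^2/\ov\Delta).\]
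\end{lemma}

\subsection{Containers}

Here $b=1$ is allowed. First we check that $d$ is the $2$-density of $H$.

\begin{fact}\label{balanced}
Let $e_j$ be the maximum number of edges spanned by $j$ vertices of $H$. Then $e_j-1\le d(j-2)$ for $2\le j\le h$, and the inequality is strict if $a\ge3$ and $2<j<h$.
\end{fact}

\begin{proof}
Equality holds at $j=2$ and $j=h$. As $e_{j+1}-e_j=\min\{j,a\}$, the sequence $(e_j)$ is convex, and it is not affine if $a\ge3$.
\end{proof}

We use the container theorem of Balogh, Morris and Samotij \cite[Theorem 2.2]{BMS} and Saxton and Thomason \cite{ST} in the following form. For all $k,c,\xi$ there is $K$ with this property. Let $0<\tau<1$ and let $\mc H$ be a nonempty $k$-uniform hypergraph in which, for $1\le i\le k$, any $i$ vertices lie in at most $c\tau^{i-1}e(\mc H)/v(\mc H)$ edges. Then there is a function $f$ such that every independent set $I$ satisfies $S\sub I\sub S\cup f(S)$ for some $S$ with $|S|\le K\tau v(\mc H)$, where $f(S)$ spans at most $\xi e(\mc H)$ edges.

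\begin{lemma}\label{containers}
Fix $\xi>0$, let $p\gg n^{-1/d}$, and let $\mc K$ be any family of copies of $H$ in $K_n$. There is a family $\mc S$ of graphs, each with $o(pn^2)$ edges, and a graph $\Lambda_S$ for each $S\in\mc S$, such that
\begin{enumerate}[label=(\alph*),nolistsep]
\item any graph $\Gamma$ containing no member of $\mc K$ satisfies $S\sub\Gamma\sub\Lambda_S$ for some $S\in\mc S$,
\item each $\Lambda_S$ contains at most $\xi n^h$ members of $\mc K$,
\item $\sum_{S\in\mc S}p^{e(S)}\le e^{o(pn^2)}$.
\end{enumerate}
The error terms are uniform in $\mc K$.
\end{lemma}

\begin{proof}
If $|\mc K|\le\xi n^h$ take the single container $K_n$. Otherwise regard $\mc K$ as a hypergraph on $E(K_n)$. Any $i$ edges of $K_n$ spanning $j$ vertices lie in $O(n^{h-j})$ members, and in none unless $i-1\le d(j-2)$. So the theorem applies with $\tau=n^{-1/d}$ and $\xi/2$. Each $S$ has $O(n^{2-1/d})=o(pn^2)$ edges, so adding it to $f(S)$ creates $o(n^h)$ copies, and (c) follows from (\ref{elem}).
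\end{proof}

\subsection{Partite graphs}

A \emph{$k$-partition} $\Pi$ is an unordered partition of $[n]$ into $k$ parts, possibly empty. A pair of vertices is an \emph{inside} pair if it lies within a part, and a \emph{cross} pair otherwise. We identify $\Pi$ with its graph of cross pairs, and call it \emph{$\eta$-balanced} if all parts have size $(1\pm\eta)n/k$. The next lemma is standard (compare \cite{BMSW}). In it, $n^{O(1)}$ denotes a factor between $n^{-K}$ and $n^K$ for some constant $K$.

\begin{lemma}\label{partite}
Fix $k\ge2$ and $\eps,\eta\in(0,1/2)$, and let $n^{-1}\log^2n\le p\le1-\eps$. In assertions involving $m$, assume that $m=pt_k$. Let $\mc P$ be the set of $k$-partite graphs, $w(\Pi)=(1-p)^{N-e(\Pi)}$ and $Z=\sum_\Pi w(\Pi)$.
\begin{enumerate}[label=(\alph*),nolistsep]
\item Let $\Pi$ be $\eta$-balanced, and let $\Gamma\sub\Pi$ be $p$-random or uniformly random with $m$ edges. With probability $1-n^{-\omega(1)}$, every other $k$-partition has at least two inside edges of $\Gamma$.
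\item We have $\PP_p(\mc P)\sim Z$ and $|\mc P_m|\sim\sum_\Pi\binom{e(\Pi)}m$, and both sums may be restricted to $\eta$-balanced $\Pi$. In both models almost all $k$-partite graphs have chromatic number $k$.
\item Both $Z$ and $\PP_p(\mc P_m)$ equal $n^{O(1)}k^n(1-p)^{N-t_k}$.
\item For small $\delta=\delta(k,\eps,\eta)$, the probability that $G_{n,p}$ has at most $\delta pn^2$ inside edges in some $k$-partition that is not $\eta$-balanced is at most $e^{-\Omega(pn^2)}Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $\Pi'\ne\Pi$ and send each part of $\Pi$ to a part of $\Pi'$ containing at least $n/2k^2$ of its vertices. If this map is not injective, put $j=n$. Otherwise let $j\ge1$ be the number of vertices that are not in the image of their part. In either case $\Omega(jn)$ cross pairs of $\Pi$ are inside pairs of $\Pi'$, and the probability that at most one of them is in $\Gamma$ is at most $n^2e^{-\Omega(jnp)}$. There are at most $(kn)^j$ partitions $\Pi'$ with a given $j$, so (a) follows.

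If $\Pi$ is not $\eta$-balanced then $e(\Pi)\le t_k-\Omega(n^2)$. Hence $w(\Pi)$ and $\binom{e(\Pi)}m$ are smaller by a factor $e^{-\Omega(pn^2)}$ than for an equitable partition. As $k^n=e^{o(pn^2)}$, this and (a) give (b). It also gives (d), since by (\ref{elem}) allowing $\delta pn^2$ inside edges multiplies $w(\Pi)$ by at most $(e/\eps\delta)^{\delta pn^2}$.

For (c), clearly $\PP_p(\mc P_m)\le Z\le k^n(1-p)^{N-t_k}$. The lower bound follows from (a), as there are $n^{O(1)}k^n$ equitable partitions and $\PP(\Bin(t_k,p)=m)\ge1/(t_k+1)$.
\end{proof}

\subsection{Types}

Following \cite{MT,KL}, a \emph{type} is an igraph whose vertices are also coloured, red or blue. A \emph{blowup} of it is obtained by replacing each vertex by a clique of its colour, of any size, and each pair by a complete bipartite graph of its colour. We call a type \emph{$H$-free} if all its blowups are $H$-free. The next lemma is the usual proof of the induced removal lemma \cite{AFKS}.

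\begin{lemma}\label{types}
There is a family $\mc C$ of $e^{o(n^2)}$ blowups of $H$-free types on $[n]$ such that every $G\in\mc F$ differs in $o(n^2)$ pairs from a graph in $\mc G(C)$ for some $C\in\mc C$.
\end{lemma}

\begin{proof}
We use this statement from Conlon and Fox \cite[Section 1.3]{CF}. For $\xi,\zeta\in(0,1/3)$ there is $c>0$ such that every large graph has an equitable partition $V_1,\dots,V_k$ and sets $W_i\sub V_i$ of size at least $cn$, where $(W_i,W_j)$ is $\zeta$-regular for all $i\le j$, and the densities of $(V_i,V_j)$ and $(W_i,W_j)$ differ by at most $\xi$ for all but $\xi k^2$ of these pairs.

Apply this to $G\in\mc F$, with $\zeta$ small in terms of $\xi$. For $i\le j$ colour $ij$ blue if $(W_i,W_j)$ has density below $\xi$, red if it has density above $1-\xi$, and green otherwise. By the induced counting lemma no $ii$ is green and the resulting type is $H$-free. If $C$ is its blowup with parts $V_i$ then $G$ is within $O(\xi n^2)$ pairs of $\mc G(C)$. As $k\le1/c$ there are $e^{O(n)}$ possibilities for $C$. Now let $\xi\to0$ slowly.
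\end{proof}

For $C\in\mc C$ we write $\mc N(C)$ for the set of graphs within this distance $o(n^2)$ of $\mc G(C)$.

\section{Stability}

The first two subsections deal with constant densities and the third with densities tending to zero. We use the stability theorem of Erd\H{o}s and Simonovits \cite{Sim}: a $K_{k+1}$-free graph on $[n]$ with $t_k-o(n^2)$ edges differs in $o(n^2)$ pairs from an equitable complete $k$-partite graph.

\subsection{Constant densities}

An $H$-free type falls into a blue piece and a red piece, which can be analysed separately. The inequality (\ref{star}) that we need for the red piece is the one that governs induced stars in \cite{vdP}. We prove it by symmetrisation, in the manner of \cite{MT}.

\begin{lemma}\label{split}
Let $C=C_n$ be a sequence of blowups of $H$-free types with $\rho_C\to\rho$ and $\sigma_C\to\sigma$. After passing to a subsequence, there is $y\in[0,1]$ with $\rho\ge\rho(y)$ and $\sigma\le\sigma(y)$, such that if both are equalities then $C$ differs in $o(n^2)$ pairs from a copy of $C(y)$.
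\end{lemma}

\begin{proof}
An $H$-free type contains none of the following.
\begin{enumerate}[label=(\Alph*),nolistsep]
\item A red vertex and a blue vertex joined in red or green.
\item A set of $a+1$ blue vertices, pairwise joined in red or green.
\item A red vertex joined in green to $r$ vertices that span no red pair.
\end{enumerate}
Indeed, for (A) we could put the clique of $H$ in the red part and the independent set in the blue part. For (B) we could put the independent set in one part and one vertex in each other part. For (C) we could put the clique and one vertex of the independent set in the red part, and one vertex in each of the other $r$ parts.

We claim that any nonnegative weights $x_i$ on the red vertices satisfy
\begin{equation}\label{star}
Q(x):=\sum_{ij\text{ green}}x_ix_j-(r-1)\sum_{ij\text{ red}}x_ix_j\le0,
\end{equation}
where the sums are over ordered pairs and the second includes the terms $i=j$. Take a counterexample with minimal support. If the support contains a red pair $ij$ with $i\ne j$ then $Q$ is affine along the line on which weight is transferred between $i$ and $j$, so we can make $x_i$ or $x_j$ zero without decreasing $Q$. Hence there is no such pair, and by (C) each vertex has at most $r-1$ green neighbours in the support. Now $2x_ix_j\le x_i^2+x_j^2$ gives $Q(x)\le0$, a contradiction.

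Let $X$ and $Y$ be the unions of the blue parts and of the red parts of $C$. By (A) all pairs between them are blue. Pass to a subsequence on which $|Y|/n\to y_0$ and the contributions of $X$ and $Y$ to the densities converge, so that $\rho=\rho_X+\rho_Y$ and $\sigma=\sigma_X+\sigma_Y$. Put $y=\sqrt{\sigma_Y}\le y_0$. By (\ref{star}) we have $\rho_Y\ge y^2/r$. By (B) and Tur\'an's theorem, $\sigma_X\le A(1-y_0)^2\le A(1-y)^2$. This proves the two inequalities.

If both are equalities then $y=y_0$, $\rho_X=0$, $\sigma_X=A(1-y)^2$ and $\sigma_Y-\rho_Y=(1-1/r)y^2$. So $X$ spans $o(n^2)$ red pairs and $Y$ spans $o(n^2)$ blue pairs. The green graphs on $X$ and $Y$ are $K_{a+1}$-free and $K_{r+1}$-free by (B) and (C), and their sizes are within $o(n^2)$ of the Tur\'an bounds. The stability theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{entropy}]
For a maximiser $y$, the set $\mc G(C(y))_m\sub\mc F_m$ has size $\exp(s(\gamma)N+o(n^2))$. Conversely, take any sequence of $C\in\mc C$ with $\mc N(C)_m\ne\emptyset$ and pass to a subsequence as in Lemma \ref{split}. Counting the choices of green pairs gives
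\[
\limsup N^{-1}\log|\mc N(C)_m|\le\Psi(\gamma-\rho,\sigma-\gamma)\le\Phi_\gamma(y)\le s(\gamma).
\]
With Lemma \ref{types} this proves the first assertion.

The igraphs with $|\mc N(C)_m|<|\mc F_m|/(n|\mc C|)$ together cover at most $|\mc F_m|/n$ graphs. For any sequence of the remaining igraphs, equality holds throughout the display. As $s(\gamma)>0$ and $\Psi$ is strictly increasing in each variable on $(0,\infty)^2$, this means that $y$ is a maximiser, $\rho=\rho(y)$ and $\sigma=\sigma(y)$. The second assertion now follows from Lemma \ref{split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{region}]
All the listed pairs arise by recolouring green pairs of some $C(y)$. Conversely, let $C_0$ be $H$-free and choose $G\in\mc G(C_0)$ uniformly at random. Some $C\in\mc C$ has $\PP(G\in\mc N(C))\ge e^{-o(n^2)}$. Each red or blue pair of $C$ that has another colour in $C_0$ disagrees with $G$ with probability at least $1/2$, independently, so by Chernoff's inequality there are $o(n^2)$ such pairs. Thus $\rho_{C_0}\ge\rho_C-o(1)$ and $\sigma_{C_0}\le\sigma_C+o(1)$, and we apply Lemma \ref{split}.
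\end{proof}

For $q\in(0,1)$ we write
\[L=-\log(1-q),\qquad M=-\log q,\qquad E=qM+(1-q)L,\qquad u=1-\frac M{rL}.\]
Note that $u<1$, that $u$ is strictly increasing in $q$, and that $u(q_*)=0$ and $u(p_c)=A$. The next lemma is the theorem of \cite{KL}, in a form that allows $p$ to vary.

\begin{lemma}\label{densebin}
If $p\to q\in(0,1)$ then whp $G_{n,p}[H]$ is within $o(n^2)$ pairs of $\mc B$ if $q<p_c$, of $\mc R$ if $q>p_c$, and of $\mc B\cup\mc R$ if $q=p_c$.
\end{lemma}

\begin{proof}
Argue as for Theorem \ref{entropy}, using
\[
N^{-1}\log\PP_p(\mc N(C))\to-M\rho-L(1-\sigma)\le L\big(uy^2+A(1-y)^2-1\big)\le L(\max\{u,A\}-1).
\]
The final value is attained by $C(0)$ or $C(1)$. The last inequality is strict unless $y=0$ and $u\le A$, or $y=1$ and $u\ge A$.
\end{proof}

\subsection{The optimisation problem}

\begin{lemma}\label{opt}
The constant $\gamma_1$ is well defined, $0<\gamma_1<A$, and the following hold.
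\begin{enumerate}[label=(\alph*),nolistsep]
\item For $\gamma<\gamma_1$ the only maximiser is $0$.
\item For $\gamma\ge\gamma_*$ no maximiser lies in $(0,1)$. For $\gamma<\gamma_*$ at most one does, and $1$ is not a maximiser.
\item We have $\gamma_1<\gamma_*$ if $(a,b)$ is exceptional, and $\gamma_1>\gamma_*$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
As $s(\gamma)>0$, every maximiser satisfies $\rho(y)<\gamma<\sigma(y)$. In this region put $g=\sigma(y)-\rho(y)$ and $q=(\gamma-\rho(y))/g$. The two partial derivatives of $\Psi$ at the relevant point are $M$ and $L$, so
\begin{equation}\label{deriv}
\partial_y\Phi=2L\big((A+u)y-A\big),\qquad\partial_\gamma\Phi=\log\frac{1-q}q.
\end{equation}

For (a), we first show that maximisers are nondecreasing in $\gamma$. Suppose that $y>y'$ are maximisers for $\gamma<\gamma'$ respectively. Since $\rho(y)>\rho(y')$ and $\Phi_\gamma(y)\ge\Phi_\gamma(y')$, we must have $\sigma(y)>\sigma(y')$. Thus
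\[\rho(y')<\rho(y)<\gamma<\gamma'<\sigma(y')<\sigma(y).\]
So at every density in $[\gamma,\gamma']$ the value of $q$ is smaller for $y$ than for $y'$. Integrating (\ref{deriv}) gives $\Phi_{\gamma'}(y)>\Phi_{\gamma'}(y')$, a contradiction.

A positive maximiser has $\partial_y\Phi\ge0$, so $y>A/(A+1)\ge1/3$ and $\gamma>1/(9r)$. Hence $0$ is a maximiser for all small $\gamma$. The set of $\gamma$ for which it is a maximiser is contained in $(0,A)$, and is closed in $(0,1)$ because $\max\{\Phi,0\}$ is continuous. This proves the first assertion and (a).

For (b), if $1$ is a maximiser then $u\ge0$ by (\ref{deriv}), so $q\ge q_*$ and $\gamma=q+(1-q)/r\ge\gamma_*$. A maximiser in $(0,1)$ is a critical point, so for some $q>q_*$ it satisfies
\[y=y(q):=\frac A{A+u},\qquad\gamma=\kappa(q):=\rho(y(q))+q\,g(y(q)).\]
Note that $\kappa(q_*)=\gamma_*$. Along this curve $A(1-y)=uy$, and we compute
\[
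g=y^2\Big(\frac{u^2}A+1-\frac1r\Big),\qquad\rho'(y)+qg'(y)=\frac{2yE}{rL},\qquad u'(q)=\frac E{rL^2q(1-q)},\qquad y'(q)=-\frac{yu'}{A+u}.
\]
If instead $\gamma$ is held fixed then $\partial q/\partial y=-(\rho'(y)+qg'(y))/g$. Therefore
\[
\kappa'(q)=g-\frac{yu'}{A+u}\cdot\frac{2yE}{rL}=\frac{y^2}{A+u}F(q),\qquad
\partial_y^2\Phi=2L\Big(A+u-\frac{yu'}g\cdot\frac{2yE}{rL}\Big)=\frac{2Ly^2}gF(q),
\]
where
\[
F(q)=(A+u)\Big(\frac{u^2}A+1-\frac1r\Big)-\frac2{r^2}\cdot\frac{1-q}{qL}\Big(1+\frac qL\cdot\frac M{1-q}\Big)^2.
\]
The positive functions $(1-q)/(qL)$, $q/L$ and $M/(1-q)$ are decreasing, so $F$ is strictly increasing on $(q_*,1)$. At a maximiser we have $F(q)\le0$. The set of $q>q_*$ with $F(q)\le0$ is an interval starting at $q_*$, on which $\kappa$ is strictly decreasing. Hence $\gamma<\gamma_*$, and $\gamma$ determines $q$ and $y$. This proves (b).

For (c), if $b=2$ then $\gamma_*=1>\gamma_1$. Let $b\ge3$ and $D(a,b)=(\Phi_{\gamma_*}(0)-\Phi_{\gamma_*}(1))/\gamma_*$. By (a), (b) and continuity, $\gamma_1<\gamma_*$ if $D<0$ and $\gamma_1>\gamma_*$ if $D>0$. Put $\lambda=q_*/(1-q_*)$. At $q_*$ we have $M=rL$, so $\Phi_{\gamma_*}(1)=(1-1/r)E=-\gamma_*\log\lambda$. Also $\Phi_\gamma(0)=\inf_{x>0}(A\log(1+x)-\gamma\log x)$. Thus
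\begin{equation}\label{D}
D(a,b)=\Psi\Big(1,\frac A{\gamma_*}-1\Big)+\log\lambda=\inf_{z>0}\Big(\frac{A\log(1+\lambda z)}{\gamma_*}-\log z\Big).
\end{equation}

We claim that the sign of $D$ is nondecreasing in $a$ and in $b$. For $z\le1$ the last bracket is bounded below by a positive constant, so it suffices to show that it increases with $a$ and $b$ for each $z>1$. This is clear for $a$. For $b$, note that
\[
\frac{\gamma_*}{\log(1+\lambda)}=\frac{q_*}L+\frac{1-q_*}M=\int_0^1\big(q_*^x+(1-q_*)^x\big)\,dx.
\]
As $b$ increases, $q_*<1/2$ decreases, and so does this integral. Also $\log(1+\lambda z)/\log(1+\lambda)$ increases, since $\log\log(1+e^x)$ is concave. The claim follows.

It remains to evaluate the explicit formula in (\ref{D}) at seven points. The values, rounded to the places shown, are
\[
\begin{array}{c|ccc|cccc}
(a,b)&(5,3)&(3,5)&(2,54)&(6,3)&(4,4)&(3,6)&(2,55)\\\hline
q_*&0.381966&0.275508&0.053686&0.381966&0.317672&0.245122&0.052958\\
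D&-0.0203&-0.0572&-0.0003&0.0702&0.0423&0.0118&0.0011
\end{array}
\]
Every exceptional pair with $b\ge3$ is coordinatewise at most one of the first three pairs, and every non-exceptional pair is at least one of the last four.
\end{proof}

\subsection{Low densities}

All non-edges of an eye lie in one independent set. This allows us to expose the pairs that may serve as non-edges first, after which we have a monotone problem.

\begin{lemma}\label{sparse}
Let $b\ge1$, fix $\delta>0$ and let $n^{-1/d}\ll p\ll1$. The probability that $G_{n,p}$ is $H$-ifree and cannot be made $a$-partite by deleting $\delta pn^2$ edges is at most $e^{-\Omega(pn^2)}(1-p)^{N/a}$.
\end{lemma}

\begin{proof}
Choose small constants $\eta_0,\eta,1/k,\xi$ in order, and fix an equitable partition $U_1,\dots,U_k$ of $[n]$. It has at most $N/k$ inside pairs. Let $T$ and $\Gamma$ be the graphs of inside and cross edges of $G_{n,p}$. By (\ref{elem}) we have $\PP(e(T)>\delta pn^2/2)\le e^{-pn^2}$, which is negligible as $(1-p)^{N/a}\ge e^{-pn^2/3}$. So we condition on $T$ with $e(T)\le\delta pn^2/2=o(n^2)$.

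Let $\mc K$ consist of the copies of $H$ whose edges are cross pairs and whose independent $b$-set lies in one $U_i$ and is independent in $T$. If $T\cup\Gamma$ is $H$-ifree then $\Gamma$ contains no member of $\mc K$. Apply Lemma \ref{containers}; we may assume that each $\Lambda_S$ consists of cross pairs.

As $e(T)=o(n^2)$, each $\Lambda_S$ has at most $2\xi n^h$ copies of $H$ with the $b$-set in one $U_i$. Hence there are at most $\eta n^a/2$ pairs $(Q,i)$ for which $Q$ is an $a$-clique of $\Lambda_S$ with more than $\eta n/2k$ common neighbours in $U_i$. It follows that $\Lambda_S$ has at most $\eta n^{a+1}$ copies of $K_{a+1}$. By the graph removal lemma and the stability theorem, either $e(\Lambda_S)\le(A-\eta)N$, or $\Lambda_S$ becomes $a$-partite on deleting a set $R_S$ of at most $\eta_0n^2$ edges.

In the first case $\PP(S\sub\Gamma\sub\Lambda_S)\le p^{e(S)}(1-p)^{(1/a+\eta/2)N}$. In the second case, a graph as in the lemma with $S\sub\Gamma\sub\Lambda_S$ has at least $\delta pn^2/3$ edges in $R_S\sm S$. By (\ref{elem}) this has probability at most $p^{e(S)}(3e\eta_0/\delta)^{\delta pn^2/3}\le p^{e(S)}e^{-pn^2}$. Now sum over $S$.
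\end{proof}

\section{The exact result}

The first two subsections treat graphs close to $\mc B$, the third treats graphs close to $\mc R$, and the fourth shows that the thresholds cannot be improved. Near $\mc B$ we follow the plan of \cite{BMSW,ESW}: take an optimal partition, apply Janson's inequality to a subgraph of the inside edges with small degrees, and deal separately with vertices of large inside degree. For the last step we use containers and a moment estimate.

\subsection{Preliminaries}

Here $b=1$ is allowed. Let $V_1,\dots,V_a$ be disjoint subsets of $[n]$, let $T$ be a graph of inside pairs, and let $\Gamma$ be a $p$-random set of cross pairs.

A \emph{$T$-eye} is a copy of $H$ formed as follows. Take an edge of $T$, called the \emph{base}, a $T$-independent set of $b$ vertices in another part, and one vertex from each of the remaining $a-2$ parts, and add all cross pairs between these vertices. A $T$-eye is determined by its vertex set. Let $\mc E_T$ be the event that no $T$-eye has all its cross pairs in $\Gamma$. This event is decreasing, and it holds whenever $T\cup\Gamma$ is $H$-ifree.

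\begin{lemma}\label{low}
For $0<\eps<1$ and $K\ge1$ there is $\beta>0$ such that if $p\ge(1+\eps)p_{a,b}$ and all $|V_i|=(1\pm\beta)n/a$ then
\[\sum_T(Kp)^{e(T)}\PP(\mc E_T)=o(1),\]
where the sum is over all nonempty $T$ with maximum degree at most $\beta np$.
\end{lemma}

\begin{proof}
Choose small constants $\theta,c,\beta$ in order. Put $\ell=\log(pn^2)$, so that $\log n\le\ell\le2\log n$, and $\mu=\mu(p)$. We have $\log(p_{a,b}n^2)\sim\mu(p_{a,b})$, and the exponent of $p$ in $\mu$ is at least $2$, so $\mu\ge(1+2\eps)\ell$.

Let $D=\lceil\theta np/\log n\rceil$. For each $T$ fix a maximal subgraph $T'$ with maximum degree at most $D$, and let $t=e(T')\ge1$. We claim that
\begin{equation}\label{claim}
\PP(\mc E_T)\le\Big(\frac t{pn^2}\Big)^tn^{-\eps t/4}+e^{-cpn^2}.
\end{equation}

First we deduce the lemma. Every edge of $T\sm T'$ meets one of the at most $2t/D$ vertices of degree $D$ in $T'$. So by (\ref{elem}) the sum of $(Kp)^{e(T)}$ over all $T$ with a given $T'$ is at most
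\[(Kp)^t(eK/\beta)^{2\beta npt/D}\le(Kp)^tn^{\eps t/8}.\]
There are at most $(en^2/t)^t$ choices of $T'$, so the first term of (\ref{claim}) contributes at most $\sum_{t\ge1}(eKn^{-\eps/8})^t=o(1)$. The second contributes at most $(eK/\beta)^{\beta pn^2}e^{-cpn^2}=o(1)$. We prove (\ref{claim}) in two cases.

\nib{Case 1: $a\ge3$.} Apply Lemma \ref{janson} to the sets of cross pairs of the $T$-eyes with base in $T'$. Then $\nu=(1+O(\beta))t\mu$. Fix one such eye and condition on its presence. We bound the expected number of others present that share with it $j$ vertices and at least one cross pair. Put $z_j=n^{j-2}p^{e_j-1}$. By Fact \ref{balanced} we have $z_j\ge1$, and $z_j\ge n^{\Omega(1)}$ for $2<j<h$.
\begin{itemize}[nolistsep]
\item If both ends of the second base are shared then $2<j<h$, there are $O(1)$ choices for this base, and at most $e_j-1$ cross pairs are shared. The contribution is $O(n^{h-j}p^{e_H-e_j})=O(\mu/z_j)=o(\mu/\ell)$.
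\item If one end is shared, the contribution is $O(Dn^{h-j-1}p^{e_H-1-e_j})=O(\mu D/(npz_j))=O(\mu\theta/\ell)$.
\item If neither end is shared, it is $O(tn^{h-j-2}p^{e_H-1-e_j})=O(\mu t/(pn^2z_j))=O(\mu t/pn^2)$.
\end{itemize}
The implied constants depend only on $H$. Therefore
\[
\frac{\nu^2}{\ov\Delta}\ge\frac{(1-O(\beta))\,t}{1/\mu+O(\theta/\ell+t/pn^2)}.
\]
This is at least $(1+\eps)t\ell$ if $t/pn^2\le\theta/\ell$, and at least $cpn^2$ otherwise, which gives (\ref{claim}).

\nib{Case 2: $a=2$.} Now eyes with a common base are strongly correlated, so we expose one vertex at a time instead. If $t\le\beta n$ let $T''=T'$ and $W=(V_1\cup V_2)\sm V(T')$, where $V(T')$ is the set of vertices covered by $T'$. Otherwise assume by symmetry that $T''=T'[V_1]$ has at least $t/2$ edges, and let $W=V_2$.

Go through the vertices $w\in W$ in turn, revealing the cross pairs from $w$ to $V(T'')$. Call $f\in T''$ \emph{active} at $w$ if $f$ and $w$ are in different parts and $w$ is not $T$-adjacent to any vertex previously recorded for $f$. We \emph{record} $w$ for $f$ if $f$ is active and both its ends are adjacent to $w$. Let $x_w$ be the number of active edges and $Y_w$ the number of edges for which $w$ is recorded.

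The vertices recorded for $f$ form a $T$-independent set of common neighbours of its ends. So on $\mc E_T$ there are fewer than $b$ of them, and they have at most $b\beta n$ neighbours in $T$. Thus $\mc E_T$ implies
\begin{equation}\label{active}
\sum_wY_w\le bt\qquad\text{and}\qquad\sum_wx_w\ge(1-O(\beta))\,e(T'')\,n/2.
\end{equation}

Condition on the past at step $w$, and mark each active edge independently with probability $1-\theta$. Then $\EE\,\theta^{Y_w}$ is the probability that no marked edge has both ends adjacent to $w$. We apply Lemma \ref{janson}, treating the marks as further random elements. Here $\nu=(1-\theta)p^2x_w$ and $\ov\Delta\le\nu(1+2Dp)$, so
\[\EE\,\theta^{Y_w}\le e^{-\alpha x_w},\qquad\text{where }\alpha=\frac{(1-\theta)p^2}{1+2Dp}.\]
Hence $\EE\prod_w\theta^{Y_w}e^{\alpha x_w}\le1$. As $\alpha n/2=(1-\theta)/(1/\mu+4D/np)$, Markov's inequality and (\ref{active}) give
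\[\PP(\mc E_T)\le\theta^{-bt}\exp\big(-(1+\eps)\ell\,e(T'')\big).\]
If $t\le\beta n$ this implies (\ref{claim}) at once. If $t>\beta n$ then $e^{-\ell/2}\le1/(np)\le t/(\beta pn^2)$, so the bound is at most $(\theta^{-b}/\beta)^t(t/pn^2)^tn^{-\eps t/2}$, and again (\ref{claim}) holds.
\end{proof}

Next we show that, outside a very unlikely event, there are few ways to add a vertex with many neighbours in every part. Call $W\sub\bigcup V_i$ \emph{$\beta$-admissible} if $|W\cap V_i|\ge\beta np$ for all $i$, and a new vertex with neighbourhood $W$, added to $T\cup\Gamma$, would lie in no induced copy of $H$. Let $f_\beta(\Gamma)$ be the probability that a $p$-random subset of $\bigcup V_i$ is $\beta$-admissible.

\begin{lemma}\label{high}
For $\beta,K>0$ there is $c>0$ such that if $p\gg n^{-1/d}$ and $e(T)\le cn^2$ then
\[\PP\big(f_\beta(\Gamma)>e^{-Knp}\big)\le e^{-cpn^2}.\]
\end{lemma}

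\begin{proof}
Choose small constants $\eta,\eta_1,\zeta,\xi,c$ in order, and let $k=\lceil\zeta n\rceil$. Form $\Gamma^+$ from $\Gamma$ by adding a set $Y$ of $k$ new vertices with independent $p$-random neighbourhoods in $\bigcup V_i$. Then $\EE f_\beta(\Gamma)^k$ is the probability of the event $\mc A$ that all $k$ neighbourhoods are $\beta$-admissible.

Let $\mc K$ consist of the copies of $H$ whose $a$-clique has one vertex in each of $Y,V_1,\dots,V_{a-1}$ and whose $b$-set is a $T$-independent subset of $V_a$. On $\mc A$ the graph $\Gamma^+$ contains no member of $\mc K$. Apply Lemma \ref{containers} on $n+k$ vertices. We claim that for every $S$,
\begin{equation}\label{oneS}
\PP(\mc A\text{ and }S\sub\Gamma^+\sub\Lambda_S)\le p^{e(S)}e^{-3Knpk}.
\end{equation}
If $\Lambda_S$ omits at least $\eta_1n^2$ cross pairs of $V_1,\dots,V_a$ then this holds because $(1-p)^{\eta_1n^2}\le e^{-3Knpk}$.

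Suppose that it omits fewer. At most $(\eta_1+c)n^2$ pairs are omitted cross pairs or edges of $T$. So any $y\in Y$ with at least $\eta n$ $\Lambda_S$-neighbours in every $V_i$ lies in at least $(\eta n)^{h-1}/(2\,b!)$ members of $\mc K$ contained in $\Lambda_S$. By the choice of $\xi$ there are at most $k/2$ such $y$. For each other $y$, choose a part in which it has fewer than $\eta n$ $\Lambda_S$-neighbours, and collect the corresponding edges of $\Lambda_S$. This gives a set of at most $\eta nk$ pairs. On the event in (\ref{oneS}) at least $\beta npk/2$ of them are in $\Gamma^+$, and so at least $\beta npk/4$ are in $\Gamma^+\sm S$. By (\ref{elem}) the probability is at most $p^{e(S)}(4e\eta/\beta)^{\beta npk/4}$, which proves (\ref{oneS}).

Summing over $S$ gives $\EE f_\beta(\Gamma)^k\le e^{-2Knpk}$. By Markov's inequality the probability in the lemma is at most $e^{-Knpk}\le e^{-cpn^2}$.
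\end{proof}

\subsection{Graphs that are nearly $a$-partite}

\begin{lemma}\label{exactB}
Let $b\ge1$ and $0<\eps<1/2$. There is $\delta>0$ with the following property. Let $(1+\eps)p_{a,b}\le p\le1-\eps$, and let $\mc X$ be the set of graphs in $\mc F\sm\mc B$ that can be made $a$-partite by deleting at most $\delta pn^2$ edges. Then $\PP_p(\mc X)=o(\PP_p(\mc B))$, and if $m=pt_a$ is an integer then $|\mc X_m|=o(|\mc B_m|)$.
\end{lemma}

\begin{proof}
Put $K=2/\eps$ and $p'=(1-\eps/4)p$. By Lemma \ref{low}, applied with $\eps/2$, $2K$ and $p'$, there is $\beta>0$ such that, whenever all $|V_i|=(1\pm\beta)n/a$,
\begin{equation}\label{lowsum}
\sum_{T\ne\emptyset,\ \Delta(T)\le\beta np}(Kp)^{e(T)}\PP_{p'}(\mc E_T)=o(1).
\end{equation}
As $\mc E_T$ is decreasing, the same holds with $\PP_p$ in place of $\PP_{p'}$. Let $c$ be given by Lemma \ref{high} for $\beta/2$ and $6K$, and choose small $\eta,\delta$ in order.

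We use the notation of Lemma \ref{partite} with $k=a$. By parts (b) and (c) of that lemma, any set of probability $n^{-\omega(1)}Z$ is negligible for both assertions. Assign to each $G\in\mc X$ an $a$-partition $\Pi=\{V_1,\dots,V_a\}$ minimising the number of inside edges, and let $T$ be the graph of these edges. By Lemma \ref{partite}(d) we need only consider $\eta$-balanced $\Pi$. Fix one.

\nib{Case 1: $\Delta(T)\le\beta np$.} The probability that the inside edges of $G_{n,p}$ form a given $T$ is at most $(Kp)^{e(T)}w(\Pi)$. So by (\ref{lowsum}) these graphs have probability $o(w(\Pi))$.

For the fixed size model let $j=e(T)\le\delta pn^2$. As $e(\Pi)-m\ge\eps t_a/2$, we have $\binom{e(\Pi)}{m-j}\le(Kp)^j\binom{e(\Pi)}m$. Also $\PP(\Bin(e(\Pi),p')\le m-j)\ge1/2$, so by (\ref{mono}) a proportion at most $2\PP_{p'}(\mc E_T)$ of the sets of $m-j$ cross pairs satisfy $\mc E_T$. By (\ref{lowsum}) there are $o\big(\binom{e(\Pi)}m\big)$ such graphs. In both models we now sum over $\Pi$ using Lemma \ref{partite}(b).

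\nib{Case 2: $\Delta(T)>\beta np$.} Let $X$ be the set of vertices of degree greater than $\beta np$ in $T$, and $x=|X|$, so that $1\le x\le2\delta n/\beta$. By minimality of $\Pi$, each vertex of $X$ has more than $\beta np$ neighbours in every part.

Fix $X$ and $T_0=T-X$. The probability that the inside edges avoiding $X$ form $T_0$ is at most
\[(Kp)^{e(T_0)}w(\Pi)(1-p)^{-xn}\le(Kp)^{e(T_0)}w(\Pi)e^{Knpx}.\]
Next expose the graph $\Gamma$ of cross edges between the sets $V_i\sm X$. It must satisfy $\mc E_{T_0}$. By Lemma \ref{high} we have $f_{\beta/2}(\Gamma)\le e^{-6Knp}$, except with probability $e^{-cpn^2}$. Suppose that this holds, and expose the pairs meeting $X$. Each vertex of $X$ must have either a $(\beta/2)$-admissible neighbourhood outside $X$, or at least $\beta np/2$ neighbours in $X$. So either at least $x/2$ vertices have admissible neighbourhoods, or $X$ spans at least $\beta npx/8$ edges. The conditional probability of this is at most
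\[2^xe^{-3Knpx}+\Big(\frac{4ex}{\beta n}\Big)^{\beta npx/8}\le e^{-2Knpx}.\]

As $\Delta(T_0)\le\beta np$, we can sum over $T_0$ using (\ref{elem}) and (\ref{lowsum}), adding $1$ for the empty graph. The probability of Case 2 is therefore at most
\[
w(\Pi)\sum_{1\le x\le2\delta n/\beta}\binom nxe^{Knpx}\Big((eK/\delta)^{\delta pn^2}e^{-cpn^2}+2e^{-2Knpx}\Big)\le e^{-np}w(\Pi).
\]
Summing over $\Pi$ gives at most $e^{-np}Z$, which is negligible.
\end{proof}

\subsection{Graphs whose complements are nearly $(b-1)$-partite}

Near $\mc R$ there is an extra possibility to exclude: a vertex may avoid eyes by having very few neighbours. This is where $q_*$ enters, as it does for stars in \cite{PP,vdP}.

\begin{lemma}\label{exactR}
For $\eps>0$ there is $\delta>0$ such that if $q_*+\eps\le p\le1-\eps$ then the graphs in $\mc F\sm\mc R$ that are within $\delta n^2$ pairs of $\mc R$ have total probability at most $e^{-\Omega(n)}\PP_p(\mc R)$.
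\end{lemma}

\begin{proof}
Choose small constants $c,\beta,\delta$ in order. Assign to each such graph an $r$-partition $\Pi=\{V_1,\dots,V_r\}$ minimising the number of inside non-edges, and let $T$ be the graph of these non-edges. Put $w(\Pi)=p^{N-e(\Pi)}$. By Lemma \ref{partite} for the complement (or trivially if $r=1$), we have $\sum_\Pi w(\Pi)\sim\PP_p(\mc R)$ and we need only consider $\beta$-balanced $\Pi$. Fix one.

Call an inside pair \emph{poor} if its ends have fewer than $\beta n$ common non-neighbours in some other part. Let $Q$ be a matching of $j\le\beta n+1$ inside pairs, and $X$ a set of at most $\beta n$ other vertices. Conditional on all inside pairs and all pairs meeting $X$,
\begin{equation}\label{poor}
\PP(\text{all pairs of $Q$ are poor})\le e^{-cjn}.
\end{equation}
This follows from Chernoff's inequality applied to common non-neighbours outside $X\cup V(Q)$, as these are independent for different pairs of $Q$.

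By (\ref{elem}) we have $\PP_p(e(T)\le\delta n^2)\le(e/\eps\delta)^{\delta n^2}w(\Pi)$. So we may assume any property that fails, given $T$, with probability $e^{-\Omega(n^2)}$, provided that the implied constant does not depend on $\delta$. We assume the following two.
\begin{enumerate}[label=(P\arabic*),nolistsep]
\item There is no matching of $\lceil\beta n\rceil$ poor pairs.
\item Let $W_0,\dots,W_r$ be any disjoint sets of size at least $\beta n$, with $W_i\sub V_i$ for $i\ge1$ and $W_0$ contained in one part. Then some $a$-clique in $W_0$ is completely joined to some independent set $\{w_1,\dots,w_r\}$ with $w_i\in W_i$.
\end{enumerate}
For (P1) we use (\ref{poor}) and a union bound. For (P2), fix the sets $W_i$, for which there are $e^{O(n)}$ choices. There are $\Omega(n^{h-1})$ choices of the $h-1$ vertices that span no pair of $T$. We can greedily select $\Omega(n^2)$ of them so that no two share more than one vertex. Each is as required with probability at least $\eps^{h^2}$, independently of the others.

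Now let $X$ be the set of vertices of degree at least $\beta n$ in $T$, and $x=|X|\le\beta n$. By minimality of $\Pi$, each $v\in X$ has at least $\beta n$ non-neighbours in every part. Then $v$ has fewer than $\beta n$ neighbours in every part, as otherwise (P2) gives an induced eye with independent set $\{v,w_1,\dots,w_r\}$.

Let $Q$ be a maximal matching in $T-X$, and $j=|Q|$. Every $vv'\in Q$ is poor. Indeed, suppose not, where $v,v'\in V_1$, say. Take disjoint sets $W_0,W_1$ of common neighbours in $V_1$, and let $W_i$ be the set of common non-neighbours in $V_i$ for $i\ge2$. Then (P2) gives an induced eye with independent set $\{v,v',w_2,\dots,w_r\}$. Hence $j\le\beta n$ by (P1). Also $x+j\ge1$, as $T$ is nonempty.

Fix $X$ and $Q$. Let $\phi=r\beta\log(e/\eps r\beta)$, so that $\sum_{i\le r\beta n}\binom ni\eps^{-i}\le e^{\phi n}$. The graph $T-X$ is covered by $V(Q)$ and has maximum degree less than $\beta n$. The probability of this is at most $w(\Pi)p^{-(1+\beta)xn/r}e^{2j\phi n}$. Independently, the probability that each vertex of $X$ has at most $r\beta n$ neighbours outside $X$ is at most $((1-p)^{n-x}e^{\phi n})^x$. With (\ref{poor}), we obtain the bound
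\[
w(\Pi)\big((1-p)p^{-1/r}\big)^{xn}e^{-cjn}e^{O(\phi)(x+j)n}\le w(\Pi)e^{-\Omega((x+j)n)},
\]
since $p\ge q_*+\eps$ makes $(1-p)p^{-1/r}$ smaller than $1$ by a constant depending only on $\eps$. There are at most $n^{x+2j}$ choices of $X$ and $Q$, so the lemma follows.
\end{proof}

When $p\to1$ we reduce instead to forbidding a clique in the complement. Let $\mc F'$ be the set of graphs whose complements are $K_b$-free. Note that $\mc R\sub\mc F'\sub\mc F$.

\begin{lemma}\label{cosparse}
If $p\to1$ then $\PP_p(\mc F\sm\mc F')\le e^{-n}\PP_p(\mc F')$.
\end{lemma}

\begin{proof}
By (\ref{elem}) we have $\PP_p(e(\ov G)\ge n^2/10a)\le e^{-n^2}$, whereas $\PP_p(\mc F')\ge p^N=e^{-o(n^2)}$. So consider $G\in\mc F\sm\mc F'$ with $e(\ov G)<n^2/10a$. The common neighbourhood of any independent $b$-set is $K_a$-free, so by Tur\'an's theorem it has fewer than $n/2-b$ vertices. Thus every independent $b$-set meets the set $X$ of vertices of degree at least $n/2b$ in $\ov G$.

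Fix $X$, of size $x\ge1$. The probability that $G-X$ has no independent $b$-set is at most $p^{-xn}\PP_p(\mc F')$, since adding all pairs that meet $X$ then gives a graph in $\mc F'$. Independently, the probability that at least $xn/4b$ non-edges meet $X$ is at most $(4eb(1-p))^{xn/4b}\le e^{-3xn}$. Now sum over $X$.
\end{proof}

\subsection{Below the threshold}

As in \cite{BMSW,OPT}, we compare $a$-partite graphs with those having a single inside edge.

\begin{lemma}\label{zero}
Let $b\ge1$ and fix $\eps>0$. If $n\ll m\le(1-\eps)m_{a,b}$ then $|\mc B_m|=o(|\mc F_m|)$. If $1/n\ll p\le(1-\eps)p_{a,b}$ then $\PP_p(\mc B)=o(\PP_p(\mc F))$.
\end{lemma}

\begin{proof}
Suppose first that $m\le n\log^2n$. By Lemma \ref{janson}, $G_{n,2m/N}$ is triangle-free with probability at least $\exp(-O(\log^6n))$. So (\ref{mono}) gives $|\mc F_m|\ge e^{-o(m)}\binom Nm$, whereas $|\mc B_m|\le a^n(t_a/N)^m\binom Nm=e^{-\Omega(m)}\binom Nm$.

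Now let $m>n\log^2n$ and let $\eta$ be small. Take an $\eta$-balanced $a$-partition $\Pi$, an inside pair $f$, and a uniformly random $\Gamma\sub\Pi$ with $m-1$ edges. Any copy of $H$ in $\Pi+f$ uses $f$, and has a proper $a$-colouring once $f$ is deleted, so it is an $\{f\}$-eye. Put $p'=(1+\eta)m/e(\Pi)$. We apply (\ref{mono}) and the lower bound of Lemma \ref{janson} to these eyes if $a\ge3$, or to the triangles on $f$ if $a=2$. This gives
\[
\PP(\Gamma+f\in\mc F)\ge\exp\big(-(1+O(\eta))\mu(p')\big)-e^{-\Omega(m)}\ge m^{-1+\eps/2}.
\]
For the last step, note that $\mu(p')\le(1-\eps)\mu(p_{a,b})$, and that either $m\ge m_{a,b}/\log n$, so $\log m\sim\mu(p_{a,b})$, or else $\mu(p')=o(1)$.

By Lemma \ref{partite}(a), with probability $1-n^{-\omega(1)}$ the only $a$-partition with at most one inside edge of $\Gamma+f$ is $\Pi$. In that case the graph determines $\Pi$ and $f$. Summing over $\eta$-balanced $\Pi$ and using Lemma \ref{partite}(b), we get
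\[|\mc F_m|\ge\sum_\Pi\Omega(n^2)\binom{e(\Pi)}{m-1}m^{-1+\eps/2}=\Omega(m^{\eps/2})|\mc B_m|.\]

For the second assertion fix $\eta>0$. For every $a$-partition $\Pi$ we have
\[\PP_p\big(G\sub\Pi\text{ and }|e(G)-pt_a|>\eta pn^2\big)\le e^{-\Omega(pn^2)}(1-p)^{N-t_a}.\]
This is immediate if $e(\Pi)\le t_a-\eta n^2/2$, and follows from Chernoff's inequality otherwise. As $a^n=e^{o(pn^2)}$, almost all of $\PP_p(\mc B)$ comes from graphs with $(1+o(1))pt_a$ edges. So the second assertion follows from the first.
\end{proof}

\subsection{Proofs of Theorems \ref{binomial} and \ref{fixed}}

By Lemma \ref{partite}(b) it suffices to consider membership of $\mc B$ and $\mc R$ in place of the conditions $\chi(G)=a$ and $\chi(\ov G)=b-1$. By passing to subsequences we may assume that $p$, or $m/N$, converges. We distinguish three cases according to the limit.

\nib{Case 1: the limit is $0$.} In the fixed size model put $p=m/t_a$. If $p\ge(1+\eps)p_{a,b}$ then Lemmas \ref{sparse}, \ref{exactB} and \ref{partite}(c), with $N-t_a\le N/a$, give
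\begin{equation}\label{final}
\PP_p(\mc F)\sim\PP_p(\mc B)\qquad\text{and}\qquad|\mc F_m|\sim|\mc B_m|.
\end{equation}
This also holds for $b=1$, where it is the known result of \cite{BMSW,OPT}. Below the threshold we apply Lemma \ref{zero}, noting that $\mc R_m$ is empty and $\PP_p(\mc R)\le r^np^{N-t_r}=o((1-p)^N)$.

\nib{Case 2: the limit is $1$.} As in Case 1, $\mc B$ is negligible. If $b=2$ then only Theorem \ref{binomial}(i) makes an assertion, and it follows from Lemma \ref{cosparse} since $\mc F'=\mc R$.

Let $b\ge3$, and in the fixed size model put $1-p=(N-m)/t_r$. The complements of the graphs in $\mc F'$ are exactly the $I_{r,1}$-ifree graphs. If $1-p\ge(1+\eps)p_{r,1}$ then (\ref{final}) for $I_{r,1}$ gives $\PP_p(\mc F')\sim\PP_p(\mc R)$ and $|\mc F'_m|\sim|\mc R_m|$. By Lemmas \ref{cosparse} and \ref{partite}(c), the set $\mc F\sm\mc F'$ is negligible in both models. If $1/n\ll1-p\le(1-\eps)p_{r,1}$ then Lemma \ref{zero} for $I_{r,1}$ shows that $\mc R$ is negligible within $\mc F'$, and so within $\mc F$.

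\nib{Case 3: the limit is in $(0,1)$.} In the binomial model we combine Lemmas \ref{densebin}, \ref{exactB} and \ref{exactR}, using $p_c>q_*$. This gives all of Theorem \ref{binomial}(i) except the limiting probability at $p=p_c$. There $(1-p)^{1/a}=p^{1/r}$, and $N-t_k=n^2/2k-n/2+O(1)$, so Lemma \ref{partite} gives
\[
\frac{\PP_p(\mc B)}{\PP_p(\mc R)}=n^{O(1)}\Big(\frac ar\sqrt{\frac p{1-p}}\Big)^n.
\]
If $a>r$ then $p_c>1/2$ and the ratio tends to infinity. If $a<r$ then $p_c<1/2$ and it tends to zero. If $a=r$ then $p_c=1/2$ and the ratio is exactly $1$, by complementation. Note that $\mc B$ and $\mc R$ are disjoint for $n>ar$.

Finally let $m/N\to\gamma\in(0,1)$. We use Theorem \ref{entropy} and Lemma \ref{opt}.
\begin{itemize}[nolistsep]
\item If $\gamma<\gamma_1$ then the only maximiser is $0$. Lemma \ref{exactB} applies with $p=m/t_a\to\gamma/A<1$, so whp $G\in\mc B$.
\item If $\gamma>\gamma_2$ then the only maximiser is $1$. Put $1-p=(N-m)/t_r$. As $\gamma>\gamma_*$, the limit of $p$ exceeds $q_*$, so whp $G\in\mc R$ by Lemmas \ref{exactR} and \ref{partite}(c).
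\item If $\gamma_1<\gamma<\gamma_2$ then neither $0$ nor $1$ is a maximiser. Then $|\mc B_m|\le a^n\binom{t_a}m$ and $|\mc R_m|\le r^n\binom{t_r}{N-m}$ are both at most $e^{-\Omega(n^2)}|\mc F_m|$.
\end{itemize}
By Lemma \ref{opt}(c), we have $\gamma_1<\gamma_2$ exactly for the exceptional pairs. For the other pairs it remains to consider $\gamma=\gamma_1=\gamma_2$. Here $\gamma_*<\gamma<A$ and every maximiser is $0$ or $1$. So Lemmas \ref{exactB} and \ref{exactR} both apply as above, and whp $G\in\mc B\cup\mc R$. \qed

\section{Concluding remarks}

Theorem \ref{fixed} locates each threshold up to a factor $1+o(1)$, which is the precision of \cite{BMSW}. We have not analysed the critical windows. Nor have we considered $m=O(n)$ or $N-m=O(n)$. In the first of these ranges $G_{n,m}$ whp contains no eye at all, so the question becomes that of the chromatic number of a sparse random graph.

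Between $\gamma_1$ and $\gamma_2$ our description of the typical graph is only accurate to $o(n^2)$ pairs. We do not expect the graph to be exactly a disjoint union. Eyes are $2$-connected, so the two pieces can be joined by an edge, or can even share a vertex, without creating one. It would be interesting to know how they are typically attached to each other.

Finally, the variational problem was tractable because an eye-free type has only blue pairs between its red and blue vertices. For a general forbidden graph the two kinds of vertex can interact, and one may ask for which $H$ the function corresponding to $s(\gamma)$ is still given by a finite-dimensional optimisation problem.

\end{document}
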